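\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Counting Switches:\\
An Elementary Proof of the Moral Inversion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reward for endorsing an account can make a false consensus on it more
likely, and any consensus on it less reliable. \citet{GHS2026} prove that
both effects occur in sequential social learning when private beliefs are
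single-peaked or, more generally, when there are no delayed cascades. We
give a short, self-contained proof. A telescoping sum shows that
endorsements switch only finitely often. This leaves countably many public
records, and adding their probabilities gives two linear equations for the
two error probabilities. The proof uses neither the martingale convergence
theorem nor any result on herding. The same argument yields the authors'
theorem on large payoff increases, with explicit bounds on both outcomes.
\end{abstract}

\section{Introduction}\label{sec:intro}
A community can come to agree on the wrong account of who is to blame for
a harm. Suppose, for example, that commentators speak one after another.
Each has some evidence of her own and wants to be right, but each also
gains from siding with a favored account. Does a larger gain make them more
likely to settle on that account when it is false?

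\citet{GHS2026}, henceforth GHS, call such an outcome \emph{moral
inversion} and study it in a social-learning model with states $H$ and $L$
and an expressive payoff for endorsing $L$. The answer is not obvious,
because listeners discount an endorsement that they know to be rewarded.
The main result of GHS is that, with single-peaked private beliefs, a larger
payoff raises $\PP(\text{consensus on }L\mid\text{state }H)$ and lowers
$\PP(\text{state }L\mid\text{consensus on }L)$. It has two parts. Their
Theorem~1 gives the comparisons when there are no delayed cascades, and
their Proposition~1 derives that property from single-peakedness.

Their deduction is brief, but it rests on the general theory of limit
beliefs. Martingale convergence supplies a terminal belief. Results of
\citet{SS2000} place it in a cascade region and show that a herd forms. The
terminal belief is then identified with the posterior given the infinite
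record, and the errors are written as functions of two conditional means
and differentiated.

We begin with actions instead, and this makes that theory unnecessary.
Every switch from $L$ to $H$ moves the public likelihood ratio by at least
a fixed amount, while the expected squared moves telescope to a finite sum.
So there is a last switch. Only countably many records have this property,
and along each of them the likelihood ratio is eventually monotone, with a
limit that is easy to locate. Adding over these records gives two linear
equations, from which the comparisons can be read off. The step from
single-peakedness to no delayed cascades is also shorter: one reflection
replaces a decomposition of the density into uniform components.

Finally, when beliefs can overshoot the cascade boundaries, the two
equations become inequalities. Adding them proves Theorem~2 of GHS, on
large payoff increases. We therefore obtain both of their theorems,
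including the detailed version of the first in their appendix, from one
argument. We do not revisit their example in which the comparisons reverse.

\paragraph{Related literature}
The model descends from \citet{Banerjee1992} and \citet{BHW1992}. From GHS
we take the statements, the normalization of public odds, the overshoot
factor, and the idea of bounding a pooled posterior by a midpoint. From
\citet{SS2000} we take two ideas, each rederived below in a line: the public
likelihood ratio is a conditional martingale, and public belief sides with
the latest action (their overturning principle). That herds occur almost
surely is their theorem. Computing herd probabilities when beliefs cannot
jump into a cascade also goes back to them and to \citet{HSW2012}. Other
conditions excluding such jumps appear in \citet{HH2012} and
\citet{SST2021}.

Later treatments of herding \citep{MMST2020} and of limit beliefs
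\citep{AMF2021,Chen2026} cover broader settings, and likewise start from
martingale convergence. \citet{HMT2018} control the number of switches
through upcrossings in order to study the speed of learning. Our two tools
are classical. The telescoping of squared increments is textbook material
\citep[Chapter~12]{Williams1991}, and summing a likelihood-ratio bound over
all samples that lead to a decision is how \citet{Wald1945} bounds the
errors of a sequential test. Our contribution is to observe that these tools
suffice here, even though learning need never stop at a finite date.

\paragraph{Organization}
Section~\ref{sec:model} sets out the model. Section~\ref{sec:benchmark}
treats the main result, Section~\ref{sec:large} allows overshooting, and
Section~\ref{sec:conclusion} concludes. The appendix gives complete proofs,
none of which relies on the works just cited.

\section{Model}\label{sec:model}
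The setting is that of GHS. A state $\theta\in\{H,L\}$ equals $H$ with
probability $\rho\in(0,1)$. At each date $t\ge1$ a new individual sees the
history $\mathbf a^{t-1}=(a_1,\dots,a_{t-1})$ and a private signal, and
endorses $a_t\in\{H,L\}$. She earns $1$ if $a_t=\theta$, and a further
$v\in[0,1)$ if $a_t=L$. With ties going to $H$, she endorses $H$ exactly
when her posterior odds on $H$ are at least
\[
k=k(v)=\frac{1+v}{1-v}.
\]
We write $\PP_\theta$ and $\EE_\theta$ for probability and expectation in
state $\theta$, suppressing $v$.

Given $\theta$, signals are independent with law $F_\theta$. The two laws
have the same null sets, and $\lambda=dF_H/dF_L$ has essential infimum $1/R$
and essential supremum $R$, where $1<R<\infty$. The law of $\lambda$ is
atomless. It is also symmetric, in that $\lambda$ under $F_H$ is distributed
as $1/\lambda$ under $F_L$.

\paragraph{Inference through cutoffs}
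Call a history \emph{feasible} if it has positive probability, a property
that does not depend on the state. By Bayes' rule, the individual who
follows $\mathbf a^t$ endorses $H$ exactly when her $\lambda$ is at least
the \emph{cutoff}
\begin{equation}\label{eq:cutoff}
c_t=c_0\,\frac{\PP_L(\mathbf a^t)}{\PP_H(\mathbf a^t)},
\qquad\text{where}\qquad c_0=c_0(v)=k(v)\,\frac{1-\rho}{\rho}.
\end{equation}
The public odds on $H$ are $k/c_t$, and the public belief is $k/(k+c_t)$.

At cutoff $c$, the likelihood ratios of endorsements $H$ and $L$ are
\begin{align*}
m(c)&=\frac{F_H(\lambda\ge c)}{F_L(\lambda\ge c)}
     =\EE_L[\lambda\mid\lambda\ge c],\\
n(c)&=\frac{F_H(\lambda<c)}{F_L(\lambda<c)}
     =\EE_L[\lambda\mid\lambda<c],
\end{align*}
each defined when the endorsement is possible. Thus
\begin{equation}\label{eq:update}
c_{t+1}=\frac{c_t}{m(c_t)}\quad\text{after }H,
\qquad
c_{t+1}=\frac{c_t}{n(c_t)}\quad\text{after }L.
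\end{equation}
Being the means of $\lambda$ above and below $c$, the functions $m$ and $n$
are nondecreasing and lie on either side of both $c$ and $\EE_L\lambda=1$.
That is, wherever they are defined,
\begin{equation}\label{eq:means}
n(c)<c\le m(c)\qquad\text{and}\qquad n(c)\le1\le m(c).
\end{equation}
For $c\in(1/R,R)$ both endorsements are possible, so $n(c)<1<m(c)$. At any
other cutoff only one is possible and the cutoff stays put, which is a
\emph{cascade}. Symmetry and atomlessness give
\begin{equation}\label{eq:reflection}
n(c)=\frac{F_L(\lambda>1/c)}{F_H(\lambda>1/c)}=\frac1{m(1/c)}
\qquad\text{for }c\in(1/R,R).
\end{equation}

\subsection{Herds and errors}
Like GHS, we consider only payoffs at which the first individual is not in
a cascade:
\begin{equation}\label{eq:active}
1/R<c_0(v)<R.
\end{equation}
A \emph{record} is an infinite sequence of endorsements. Let $\mathcal L$
and $\mathcal H$ be the sets of records that are eventually constant at $L$
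and at $H$. These are the two \emph{herds}. The error probabilities and the
reliability of an $L$ consensus are
\[
e_H(v)=\PP_H(\mathcal L),\qquad e_L(v)=\PP_L(\mathcal H),\qquad
C_L(v)=\PP(\theta=L\mid\mathcal L),
\]
and the aggregate error is $e(v)=\rho e_H(v)+(1-\rho)e_L(v)$.

\section{The monotone comparison}\label{sec:benchmark}
This section states the two parts of the main result and explains the idea
behind each.

\subsection{No delayed cascades}
Written in cutoffs, the hypothesis of GHS reads as follows.

\begin{definition}[No delayed cascades]
The private experiment has \emph{no delayed cascades} if both updates in
\eqref{eq:update} map $(1/R,R)$ into itself. It has \emph{no overshooting}
if both map $(1/R,R)$ into $[1/R,R]$.
\end{definition}

\begin{theorem}[GHS, Theorems 1 and 3]\label{thm:benchmark}
Fix $\rho$, and assume no delayed cascades or merely no overshooting. If
$v_1<v_2$ both satisfy \eqref{eq:active}, then
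\[
e_H(v_2)>e_H(v_1),\qquad C_L(v_2)<C_L(v_1),\qquad e_L(v_2)<e_L(v_1).
\]
More precisely, under \eqref{eq:active} a herd occurs almost surely, the
public belief tends to $k/(k+R)$ on $\mathcal L$ and to $kR/(1+kR)$ on
$\mathcal H$, and
\begin{equation}\label{eq:formulas}
e_H=\frac{Rc_0-1}{R^2-1},\qquad
e_L=\frac{R/c_0-1}{R^2-1},\qquad
C_L=\frac{R}{R+k}.
\end{equation}
At $\rho=1/2$ we have $c_0=k$ and
\begin{equation}\label{eq:aggregate}
e(v)=\frac1{R+1}+\frac{2Rv^2}{(R^2-1)(1-v^2)}.
\end{equation}
\end{theorem}

To see why, consider a record that ends in an infinite run of $L$'s. During
the run the cutoff climbs to $R$, so by \eqref{eq:cutoff} this record is
$R/c_0$ times as likely in state $L$ as in state $H$. For a record that ends
in $H$'s the factor is $1/(Rc_0)$. Counting switches shows that such records
carry all the probability. Hence
\begin{equation}\label{eq:linear}
c_0(1-e_L)=Re_H\qquad\text{and}\qquad c_0e_L=\frac{1-e_H}{R},
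\end{equation}
and the payoff enters these equations only through $c_0$.

For instance, let $\rho=1/2$ and $R=2$. Moving from $v=0$ to $v=1/5$ doubles
$e_H$ from $1/3$ to $2/3$, and takes $C_L$ from $2/3$ down to $4/7$.

\subsection{Single-peaked private beliefs}
Which experiments satisfy the hypothesis? Let $p=\lambda/(1+\lambda)$ be the
posterior that a signal induces from an even prior. It takes values in
$[a,1-a]$, where $a=1/(1+R)$.

\begin{assumption}[Single-peakedness]\label{ass:SP}
Under $(F_H+F_L)/2$, the posterior $p$ has a density $h$ that is
nondecreasing on $[a,1/2]$.
\end{assumption}

By symmetry we may take $h(p)=h(1-p)$, so that $h$ is a nonincreasing
function of $|p-1/2|$.

\begin{proposition}[GHS, Proposition 1]\label{prop:SP}
Assumption~\ref{ass:SP} implies no delayed cascades, and hence all the
conclusions of Theorem~\ref{thm:benchmark}.
\end{proposition}

An $H$ endorsement reveals that $p$ lies in an interval whose midpoint
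exceeds $1/2$. Folding the interval at its midpoint sends each point of the
upper half to a point nearer $1/2$, where the density is at least as high.
The mean of $p$ on the interval is therefore at most the midpoint, and this
is too little evidence to start a cascade.

\section{Monotonicity with overshooting}\label{sec:large}
What remains when cutoffs can jump out of $[1/R,R]$? Setting $m(R)=R$, GHS
measure the largest such jump by the \emph{overshoot factor}
\[
\kappa=\frac1R\sup_{c\in[1/R,R]}\frac{m(c)}c .
\]
Cutoffs then stay in $[1/(\kappa R),\kappa R]$, so each equation in
\eqref{eq:linear} holds up to a factor of $\kappa$. This gives explicit
bounds on both outcomes. The comparison that follows from them is Theorem~2
of GHS.

\begin{theorem}\label{thm:separation}
Fix $\rho$ and any private experiment as in Section~\ref{sec:model}. Then
$1\le\kappa\le m(1)<R$, and under \eqref{eq:active},
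\begin{equation}\label{eq:bounds}
\frac{Rc_0-1}{\kappa R^2-1}\le e_H\le\frac{R\kappa c_0-1}{\kappa R^2-1},
\qquad
\frac{R}{R+k}\le C_L\le\frac{R}{R+k/\kappa}.
\end{equation}
Consequently, if $v_1<v_2$ both satisfy \eqref{eq:active} and
$k(v_2)\ge\kappa k(v_1)$, then
\[
e_H(v_2)\ge e_H(v_1)\qquad\text{and}\qquad C_L(v_2)\le C_L(v_1),
\]
with strict inequalities when $k(v_2)>\kappa k(v_1)$.
\end{theorem}

The two bounds on each outcome are the same function, evaluated at values of
$k$ that differ by the factor $\kappa$. Multiplying $k$ by more than $\kappa$
therefore moves the whole range of possible outcomes past its old position.

\begin{corollary}[GHS, Corollary 1]\label{cor:zero}
Let $\rho=1/2$. The interval
$\frac{\kappa-1}{\kappa+1}<v<\frac{R-1}{R+1}$ is nonempty, and every $v$ in
it satisfies $e_H(v)>e_H(0)$ and $C_L(v)<C_L(0)$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}
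The monotone effects of an expressive payoff come from two facts:
endorsements switch finitely often, and the final run carries the cutoff to
a cascade boundary or a bounded distance past it. The payoff changes where
the cutoff starts, but not how it moves. A consensus thus has the error
probabilities of a sequential test started off center. They are determined
exactly when the test cannot overshoot, and within explicit bounds when it
can.

\subsection*{Declaration of generative AI use}
The text and proofs of this paper were produced by Claude, an AI system.

\clearpage
\appendix
\begin{center}
{\Large\textbf{Appendix}}
\end{center}

\section{Switches and final runs}\label{app:dynamics}
In this section, $K$ is a finite constant such that $1/K\le c_t\le K$ after
every feasible history. We will take $K=R$ for Theorem~\ref{thm:benchmark}
and $K=\kappa R$ for Theorem~\ref{thm:separation}.

\subsection{Counting switches}
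\begin{lemma}\label{lem:switches}
In each state, $\mathcal L\cup\mathcal H$ has probability one.
\end{lemma}

\begin{proof}
By \eqref{eq:cutoff},
$\EE_H[c_{t+1}\mid\mathbf a^t]=c_t\sum_j\PP_L(a_{t+1}=j\mid\mathbf a^t)=c_t$.
Hence, for every $T$,
\[
\sum_{t<T}\EE_H\bigl[(c_{t+1}-c_t)^2\bigr]
=\sum_{t<T}\bigl(\EE_H[c_{t+1}^2]-\EE_H[c_t^2]\bigr)\le K^2 .
\]
If $a_t=L$, then $c_t>1$ by \eqref{eq:update} and \eqref{eq:means}. If also
$a_{t+1}=H$, then
\[
c_t-c_{t+1}=c_t\Bigl(1-\frac1{m(c_t)}\Bigr)\ge1-\frac1{m(1)}=:\delta>0 .
\]
So $\sum_t\PP_H(a_t=L,\,a_{t+1}=H)\le K^2/\delta^2$. By \eqref{eq:cutoff},
the same sum under $\PP_L$ is at most $K/c_0$ times as large. In each state,
then, the number of switches from $L$ to $H$ has finite mean and is almost
surely finite. A record with finitely many such switches is eventually
constant.
\end{proof}

\subsection{Adding over records}
\begin{lemma}\label{lem:sum}
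Along a record in $\mathcal L$ whose initial segments are all feasible, $c_t$
tends to a limit in $[R,K]$. Along such a record in $\mathcal H$, it tends to
a limit in $[1/K,1/R]$. Moreover,
\begin{equation}\label{eq:wald}
Re_H\le c_0(1-e_L)\le Ke_H,
\qquad
\frac{1-e_H}{K}\le c_0e_L\le\frac{1-e_H}{R}.
\end{equation}
\end{lemma}

\begin{proof}
During a final run of $L$'s the cutoff is nondecreasing, so it has a limit
$c_\infty\le K$. If $c_\infty<R$, every step of the run would multiply the
cutoff by at least $1/n(c_\infty)>1$, which is impossible. During a final run
of $H$'s the cutoff is nonincreasing, with a limit $c_\infty\ge1/K$. If
$c_\infty>1/R$, every step would divide it by at least $m(c_\infty)>1$, which
is again impossible.

For each such record $\mathbf a$, letting $t\to\infty$ in
$c_0\PP_L(\mathbf a^t)=c_t\PP_H(\mathbf a^t)$ gives
\[
c_0\,\PP_L(\{\mathbf a\})=c_\infty(\mathbf a)\,\PP_H(\{\mathbf a\}).
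\]
Records with an infeasible segment are null in both states. The sets
$\mathcal L$ and $\mathcal H$ are countable, so we may sum this identity over
each of them. Since $\PP_L(\mathcal L)=1-e_L$ and $\PP_H(\mathcal H)=1-e_H$
by Lemma~\ref{lem:switches}, the result is \eqref{eq:wald}.
\end{proof}

\section{Proof of the monotone comparison}\label{app:benchmark}
\begin{proof}[Proof of Theorem~\ref{thm:benchmark}]
A cutoff in $(1/R,R)$ moves into $[1/R,R]$, and a cutoff at an endpoint does
not move. So the lemmas apply with $K=R$. They give the herd and the limits
of the public belief $k/(k+c_t)$, and \eqref{eq:wald} becomes
\eqref{eq:linear}. Adding the two equations gives $c_0=Re_H+(1-e_H)/R$, which
is the formula for $e_H$. The second equation then gives $e_L$. By
\eqref{eq:active} we have $e_H>0$, so Bayes' rule yields
\begin{equation}\label{eq:bayes}
\frac{C_L}{1-C_L}=\frac{(1-\rho)(1-e_L)}{\rho\,e_H}
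=\frac{c_0(1-e_L)}{k\,e_H},
\end{equation}
which equals $R/k$ by \eqref{eq:linear}. This proves \eqref{eq:formulas}. The
three comparisons follow because $k$ and $c_0$ are strictly increasing in
$v$. At $\rho=1/2$, averaging the errors and substituting
$k+1/k=2+4v^2/(1-v^2)$ gives \eqref{eq:aggregate}.
\end{proof}

\section{Single-peakedness}\label{app:SP}
\begin{proof}[Proof of Proposition~\ref{prop:SP}]
Fix $c\in(1/R,R)$. The event $\lambda\ge c$ is the event $p\in[z,1-a]$, where
$z=c/(1+c)>a$. Let $\mu$ be the mean of $p$ on this interval under $h$. The
densities of $p$ in states $H$ and $L$ are $2ph(p)$ and $2(1-p)h(p)$, so
$m(c)=\mu/(1-\mu)$.

The midpoint $w=(z+1-a)/2$ exceeds $1/2$. Thus $h(w+s)\le h(w-s)$ for
$0\le s\le w-z$, and
\[
\int_z^{1-a}(p-w)h(p)\,dp=\int_0^{w-z}s\,[h(w+s)-h(w-s)]\,ds\le0 .
\]
Hence $\mu\le w$. Since $z>a$ and $R=(1-a)/a$,
\[
1\le\frac{m(c)}c\le\frac{1-z}{z}\cdot\frac{w}{1-w}
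=\frac{1+(1-a)/z}{1+a/(1-z)}<\frac{1+R}{1+1/R}=R .
\]
The cutoff after $H$ is $c/m(c)$, which therefore lies in $(1/R,1]$. By
\eqref{eq:reflection} the cutoff after $L$ is $c\,m(1/c)$, which lies in
$[1,R)$ by the same bound at $1/c$.
\end{proof}

\section{Overshooting and large payoff increases}\label{app:large}
\begin{proof}[Proof of Theorem~\ref{thm:separation}]
The ratio $m(c)/c$ equals $R$ at $c=1/R$. It is at most $Rm(1)$ on $[1/R,1]$
and at most $R$ on $[1,R]$. So $1\le\kappa\le m(1)$, and $m(1)<R$ because
$\lambda$ has no atom at $R$.

By \eqref{eq:reflection} and the definition of $\kappa$, a cutoff
$c\in(1/R,R)$ moves to $c/m(c)\in[1/(\kappa R),1]$ or to
$c\,m(1/c)\in[1,\kappa R]$. Other cutoffs do not move. So the lemmas apply
with $K=\kappa R$, and adding the two parts of \eqref{eq:wald} gives
\[
Re_H+\frac{1-e_H}{\kappa R}\le c_0\le\kappa Re_H+\frac{1-e_H}{R}.
\]
This rearranges to the bounds on $e_H$, and shows that $e_H>0$. By the first
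part of \eqref{eq:wald}, the odds in \eqref{eq:bayes} lie in
$[R/k,\kappa R/k]$, which gives the bounds on $C_L$.

If $k(v_2)\ge\kappa k(v_1)$, then also $c_0(v_2)\ge\kappa c_0(v_1)$, and
\eqref{eq:bounds} gives
\begin{gather*}
e_H(v_1)\le\frac{R\kappa c_0(v_1)-1}{\kappa R^2-1}
\le\frac{Rc_0(v_2)-1}{\kappa R^2-1}\le e_H(v_2),\\
C_L(v_2)\le\frac{R}{R+k(v_2)/\kappa}\le\frac{R}{R+k(v_1)}\le C_L(v_1).
\end{gather*}
The middle inequalities are strict when $k(v_2)>\kappa k(v_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
These are the payoffs with $\kappa<k(v)<R$, and they exist because
$\kappa<R$. As $c_0=k$ and $k(0)=1$, Theorem~\ref{thm:separation} applies
with $v_1=0$ and $v_2=v$.
\end{proof}

\end{document}
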